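\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Ao}{\mathcal A}
\newcommand{\Co}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\zetam}{\zeta^{\mathfrak m}}

\begin{document}
\title{The motive of a typical multiple zeta value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that any given mixed Tate motive over $\Z$ is a subquotient of a sum of Tate twists of the motive of a single multiple zeta value, and that almost every multiple zeta value has this property. In particular, every set of multiple zeta values of positive upper density generates the whole category. We also prove that almost every $r$-tuple of motivic multiple zeta values is algebraically independent over the periods of any given proper Tannakian subcategory.
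\end{abstract}
\maketitle

\section{Introduction}

Call a word in the letters $0,1$ \emph{admissible} if it begins with $1$ and ends with $0$. Its \emph{weight} is its length, and its \emph{depth} is its number of ones. The admissible word $w=10^{n_1-1}\cdots 10^{n_d-1}$ encodes the multiple zeta value
$$\zeta(w)=\sum_{0<k_1<\cdots<k_d}\frac1{k_1^{n_1}\cdots k_d^{n_d}}\ .$$
This number is the period of an element $\zetam(w)$ of the algebra $\Ho$ of motivic multiple zeta values. The Galois conjugates of $\zetam(w)$ span an object $M(w)$ of the category $\MT(\Z)$ of mixed Tate motives over $\Z$.

Brown \cite{Br} proved that the motives $M(w)$, taken together, generate $\MT(\Z)$. His proof uses Hoffman's indices $n_i\in\{2,3\}$, an exponentially thin family on which the Galois action can be computed. It leaves open how large $M(w)$ is for a typical word $w$. Weight and depth do not decide this. The values $\zeta(2,\ldots,2)$ and $\zeta(2,\ldots,2,3,2,\ldots,2)$ have depth about half their weight, as a random word does. Yet the unipotent Galois group acts trivially on the motive of the first, and through an abelian quotient on that of the second. We show that such degenerations are exceptional.

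Let $W(N,d)$ be the set of admissible words of weight $N$ and depth $d$. A property holds for \emph{almost all} $w$ if, for every $\delta>0$, the proportion of words in $W(N,d)$ which have it tends to $1$ as $N\to\infty$, uniformly for
\begin{equation}\label{range}
\delta N\le d\le(1-\delta)N\ .
\end{equation}
The proportion among all $2^{N-2}$ admissible words of weight $N$ then tends to $1$ as well. For $r$-tuples of words we use $W(N,d)^r$ in the same way.

\begin{thm}\label{main}
Let $M$ be a mixed Tate motive over $\Z$. For almost all $w$, the motive $M$ is a subquotient of a finite direct sum of Tate twists of $M(w)$.
\end{thm}

\begin{cor}\label{dense}
Let $S$ be a set of admissible words which contains a fixed positive proportion of the words of weight $N$ for infinitely many $N$. Then the motives $M(w)$, for $w\in S$, generate $\MT(\Z)$.
\end{cor}

Let $\Co\subseteq\MT(\Z)$ be a full Tannakian subcategory which contains $\Q(1)$ and is closed under subquotients. Write $\Ho(\Co)$ for the subalgebra of elements of $\Ho$ whose conjugates span an object of $\Co$.

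\begin{thm}\label{indep}
Suppose that $\Co\ne\MT(\Z)$, and let $r\ge1$. For almost all $(w_1,\ldots,w_r)$, the elements $\zetam(w_1),\ldots,\zetam(w_r)$ are algebraically independent over $\Ho(\Co)$.
\end{thm}

\begin{cor}\label{depth}
Let $s\ge1$. For almost all $w$, the element $\zetam(w)$ is transcendental over the algebra generated by all motivic multiple zeta values of depth at most $s$ and arbitrary weight.
\end{cor}

These are statements about motives, and Brown's theorem is an input to their proof. They fall short of the main open problems in the subject: we prove nothing about the injectivity of the period map, the Broadhurst--Kreimer conjecture, or the completeness of the double shuffle relations.

\subsection{Outline}
The Lie algebra $\g$ of the unipotent Galois group acts on $\Ho$ by derivations $\partial_\psi$. Both theorems rest on the fact that, for fixed $\psi\neq0$, the element $\partial_\psi\zetam(w)$ is non-zero for almost all $w$. This element is a signed sum of up to $N$ motivic multiple zeta values. There are exponentially many relations among such values, and we have no algebraic way to rule out cancellation.

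We apply the period map instead, and use the positivity of the defining series. Near its beginning, a typical word contains a prescribed pattern $g$ between two long runs of zeros. Moving $t$ zeros from one run to the other changes neither weight nor depth, and turns the period of $\partial_\psi\zetam(w)$ into an infinite exponential sum
$$E(t)=\sum_{m\le n}c(m,n)\,(n/m)^t\ .$$
The estimates of \S3 show that a bounded number of terms suffice to approximate it, and that this number does not depend on the lengths of the runs. Most of their coefficients are unknown. One of them, however, only receives contributions from $\psi$ acting on $g$, and we compute it in \S4. Descartes' rule then bounds the number of zeros of $E(t)$, which gives the non-vanishing in \S5. The two theorems follow in \S6 from properties of free Lie algebras.

Brown's theorem has been extended in other directions. Analogues at roots of unity are due to Deligne \cite{De} and Hirose \cite{H1}, and further explicit families were studied by Glanois \cite{Gl}. Kupers, Rudenko and Sierra \cite{KRS} proved that multiple polylogarithms generate the mixed Tate motives over any number field. The equality of $\g$ with the Grothendieck--Teichm\"uller Lie algebra was proved in \cite{OA}; see also \cite{Wi,H2}. These works concern special families, or all values together. As far as we know, the motive of a typical value has not been treated before.

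\section{Derivations of motivic multiple zeta values}

\subsection{Preliminaries}
We use the following facts from \cite{DG} and \cite[\S2]{Br}. The category $\MT(\Z)$ is equivalent to the category of finite-dimensional graded modules over a graded Lie algebra $\g=\bigoplus\g_j$, which is free on one generator in each odd weight $j\ge3$. Elements of $\g_j$ lower degrees by $j$, and Tate twists are shifts of the grading. If $\Ao$ is the graded ring of functions on the unipotent Galois group, then $\g_j$ is the space of linear forms on $\Ao_j$ which vanish on products.

The algebra $\Ho$ is a graded integral domain. It has a coaction $\Delta:\Ho\to\Ao\otimes\Ho$ and a ring homomorphism $per:\Ho\to\R$ with $per\,\zetam(w)=\zeta(w)$. Up to a sign convention, $\psi\in\g_j$ acts on $\Ho$ by the derivation $\partial_\psi=(\psi\otimes id)\Delta$. By definition, $M(w)$ is the $\g$-submodule generated by $\zetam(w)$.

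For a word $b$ of length $j$, let $\psi(b)\in\Q$ be the value of $\psi$ on the image in $\Ao_j$ of the motivic iterated integral $I^{\mathfrak m}(0;b;1)$. We have
\begin{equation}\label{ends}
\psi(0^j)=\psi(1^j)=0\ .
\end{equation}

\begin{thm}[Brown \cite{Br}]\label{brown}
If $\psi\in\g_j$ satisfies $\psi(b)=0$ for all words $b$ of length $j$, then $\psi=0$.
\end{thm}

Let $w=a_1\cdots a_N$ be admissible with $N>j$, and put $a_0=0$, $a_{N+1}=1$. Apply $\psi\otimes id$ to Goncharov's formula for $\Delta$ (\cite{Go}, \cite[\S2.4]{Br}). Integrals of non-empty words between equal endpoints vanish, and $I^{\mathfrak m}(1;b;0)\equiv-I^{\mathfrak m}(0;b;1)$ modulo products. Therefore
\begin{equation}\label{der}
\partial_\psi\zetam(w)=\sum_{p=0}^{N-j}(a_{p+j+1}-a_p)\,\psi(a_{p+1}\cdots a_{p+j})\,\zetam(a_1\cdots a_p\,a_{p+j+1}\cdots a_N)\ .
\end{equation}
Every word which occurs on the right with a non-zero coefficient is admissible.

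\subsection{A non-vanishing theorem}
Now let $\psi$ be any real function on the words of length $j$. Define $E_\psi(w)\in\R$ to be the right-hand side of \eqref{der} with $\zeta$ in place of $\zetam$. It is linear in $\psi$.

\begin{defn}
Let $1\le a\le j-1$. A real vector space $V$ of functions on the words of length $j$ is \emph{pure of degree $a$} if its elements vanish on all words with more than $a$ ones, and no non-zero element vanishes on all words with exactly $a$ ones.
\end{defn}

By \eqref{ends} and theorem \ref{brown}, each non-zero $\psi\in\g_j$ spans a pure line.

\begin{thm}\label{real}
Let $V\ne0$ be pure, and let $\delta,\varepsilon>0$. For all sufficiently large $N$, all $d$ satisfying \eqref{range}, and all non-zero $\psi\in V$,
$$\#\{w\in W(N,d):E_\psi(w)=0\}\le\varepsilon\,\#W(N,d)\ .$$
\end{thm}

The next three sections prove this theorem. They make no use of motives.

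\section{Estimates for long words}

\subsection{Series and integrals}
For a word $v=a_1\cdots a_n$ and integers $m,m'$, put
\begin{equation}\label{series}
P_{m,m'}(v)=\sum\frac1{m_1\cdots m_n}\ ,\qquad T_m(v)=\sum_{m'\ge m}P_{m,m'}(v)\ .
\end{equation}
The first sum is over integers $m=m_0\le m_1\le\cdots\le m_n=m'$ with $m_i=m_{i-1}$ if $a_i=0$ and $m_i>m_{i-1}$ if $a_i=1$. We take $m\ge1$, and also allow $m=0$ when $v$ begins with $1$. The series $T_m(v)$ converges when $v$ ends with $0$, and $\zeta(w)=T_0(w)$. With $\omega_0=dt/t$ and $\omega_1=dt/(1-t)$, we have
\begin{equation}\label{integral}
T_m(v)=\int_{0<t_1<\cdots<t_n<1}t_1^m\,\omega_{a_1}(t_1)\cdots\omega_{a_n}(t_n)\ .
\end{equation}
Hence $T_m(v)$ decreases with $m$. The substitution $t\mapsto1-t$ gives the duality $\zeta(w)=\zeta(w^\dagger)$, where $w^\dagger$ is $w$ reversed with $0$ and $1$ exchanged.

Fix $0<\eta<1$ for the rest of this section.

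\begin{defn}
A word of length $n\ge3$ is \emph{tame} if, for every integer $r$ with $\log n\le r\le n$, its first $r$ letters include at least $\eta r$ ones and its last $r$ letters include at least $\eta r$ zeros.
\end{defn}

\subsection{Raising the lower limit of summation}

\begin{lem}\label{decay}
There is a constant $\gamma>0$, depending only on $\eta$, with the following property. For every $m\ge1$ and every tame word $v$ of length $n$ which ends with $0$,
$$T_{m+1}(v)\le C\,n^{-\gamma}\,T_m(v)\ ,$$
where $C$ depends only on $m$ and $\eta$.
\end{lem}

\begin{proof}
We may assume that $n$ is large in terms of $m$ and $\eta$. Define $\tau\in(\frac12,1)$ by $(1-\tau)^{\eta/2}=\eta/24$, and put $\kappa=1/(1-\tau)$ and $i=\lfloor\sqrt n\rfloor$. Set
$$F_0(z)=z^m,\quad G_0(z)=z^{m+1},\quad F_k(z)=\int_0^zF_{k-1}\,\omega_{a_k},\quad G_k(z)=\int_0^zG_{k-1}\,\omega_{a_k}\ .$$
We split the integral \eqref{integral} for $T_{m+1}(v)$ according to the size of $t_{i+1}$.

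\emph{The region $t_{i+1}\le\tau$.} Put $e_k=m+\kappa k$. We claim that for $0<z\le\tau$,
\begin{equation}\label{claim}
\frac{zF_k'(z)}{F_k(z)}\le e_k\qquad\hbox{and}\qquad G_k(z)\le zF_k(z)\prod_{h=1}^k\frac{e_h}{e_h+1}\ .
\end{equation}
This is clear for $k=0$. For the induction step, write $F_{k-1}\omega_{a_k}=f(t)\,dt/t$. Then $f$ is $F_{k-1}$ or $F_{k-1}\,t/(1-t)$, so $tf'/f\le e_{k-1}+\kappa=e_k$ on $(0,\tau]$. Thus $f(t)t^{-e_k}$ is non-increasing there. It follows that $F_k(z)\ge f(z)/e_k$, which is the first inequality. Chebyshev's inequality for the oppositely ordered functions $t$ and $f(t)t^{-e_k}$, with the measure $t^{e_k-1}dt$ on $(0,z)$, gives
$$\int_0^ztf(t)\frac{dt}t\le\frac{e_k}{e_k+1}\,z\int_0^zf(t)\frac{dt}t\ ,$$
and the second inequality follows. By \eqref{claim} with $k=i$, this region contributes at most
$$T_m(v)\prod_{h=1}^i\frac{e_h}{e_h+1}\le C\,i^{-1/\kappa}\,T_m(v)\ .$$

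\emph{The region $t_{i+1}>\tau$.} Both forms are at most $dt/(t(1-t))$, so $G_k(z)\le z(1-z)^{-k}$ by induction. In the variable $u=1-t<\frac12$ we have $|\omega_1|=du/u$ and $|\omega_0|\le2\,du$. Let $z_k\ge1$ be the number of zeros in $a_k\cdots a_n$. Integrating successively over $u_n,\ldots,u_{i+2}$ bounds the contribution of this region by
$$\frac{2^n}{z_{i+2}\cdots z_n}\int_0^{1-\tau}u^{z_{i+2}-i}\,\frac{du}u\ .$$
For large $n$, tameness gives $z_{i+2}-i\ge\eta n/2$, and by Stirling's formula
$$z_{i+2}\cdots z_n\ge\eta^n\,\frac{(n-i-1)!}{\lceil\log n\rceil!}\ge\Big(\frac{\eta n}3\Big)^n.$$
The contribution is therefore at most $(6/(\eta n))^n(\eta/24)^n=(4n)^{-n}$. The first term of \eqref{series} shows that $T_m(v)\ge(m+n)^{-n}\ge(2n)^{-n}$. So this region contributes at most $2^{-n}T_m(v)$, and we can take $\gamma=1/(2\kappa)$.
\end{proof}

\subsection{Deleting letters}

\begin{lem}\label{delete}
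Let $m,j\ge1$. Let $v,v'$ be words ending with $0$, where $v'$ is obtained from $v$ by deleting $j$ consecutive letters. Suppose that $1^m0\,v'$ is tame, of length $n$. Then
$$T_m(v')\le C\,n^{6j/\eta}\,T_m(v)\ ,$$
where $C$ depends only on $m$ and $j$.
\end{lem}

\begin{proof}
Put $w=1^m0\,v$ and $w'=1^m0\,v'$. Since $T_k(v)$ decreases with $k$,
$$P_{0,m}(1^m0)\,T_m(v)\le\zeta(w)\le\zeta(1^m0)\,T_m(v)\ ,$$
and likewise for $v'$. It is therefore enough to compare $\zeta(w')$ with $\zeta(w)$.

Let $(m_1,\ldots,m_n)$ index a term of $\zeta(w')$. Each $m_k$ is at least the number of ones among the first $k$ letters, so by tameness
\begin{equation}\label{shift}
\prod_{k=1}^n\Big(1+\frac j{m_k}\Big)\le\exp\Big(j\log n+\frac j\eta(1+\log n)\Big)\le n^{3j/\eta}\ .
\end{equation}
Reinsert the deleted letters and give their variables the least possible values. Increase all later variables by the number of ones inserted. This maps the terms of $\zeta(w')$ injectively to terms of $\zeta(w)$. Each new variable is at most $m_n+j\le(j+1)m_n$, so \eqref{shift} gives
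$$\zeta(w)\ge(j+1)^{-j}\,n^{-3j/\eta}\,\zeta(w'0^j)\ .$$
By duality, $\zeta(w'0^j)=\zeta(1^j\,w'^\dagger)$, and $w'^\dagger$ is tame. Prefix the variables $1,\ldots,j$ to a term of $\zeta(w'^\dagger)$ and increase the others by $j$. Then \eqref{shift}, applied to $w'^\dagger$, gives
$$\zeta(1^j\,w'^\dagger)\ge\frac1{j!}\,n^{-3j/\eta}\,\zeta(w'^\dagger)=\frac1{j!}\,n^{-3j/\eta}\,\zeta(w')\ .\qedhere$$
\end{proof}

It is essential below that the exponents in these two lemmas do not depend on $m$.

\section{An exponential sum}

Let $V$ be pure of degree $a$. We give it the norm $\|\psi\|=\max_b|\psi(b)|$.

\subsection{Patterns}
A \emph{pattern} is a word $g$ of length at most $j+1$ which begins and ends with $1$ and has exactly $a+1$ ones. Write $g=g'1=1g''$ and $\alpha=j+1-|g|$. For $\psi\in V$, define a polynomial of degree at most $j$ by
\begin{equation}\label{Sdef}
S_{g,\psi}(x)=\psi(0^\alpha g')\,x^\alpha-\psi(g''0^\alpha)\,(x+1)^\alpha\ .
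\end{equation}

\begin{lem}\label{pattern}
There is a constant $c_0>0$ such that, for every $\psi\in V$ of norm $1$, some $S_{g,\psi}$ has a coefficient of absolute value at least $c_0$.
\end{lem}

\begin{proof}
By compactness, it suffices to show that $\psi=0$ if all the $S_{g,\psi}$ vanish. Let $b$ be a word of length $j$ with exactly $a$ ones. If $b$ begins with $0$, then $b=0^\alpha g'$ for a pattern $g$ with $\alpha\ge1$. Since $x^\alpha$ and $(x+1)^\alpha$ are linearly independent, $\psi(b)=0$. If $b=1b_0$, the pattern $g=1b_01$ has $\alpha=0$ and gives $\psi(1b_0)=\psi(b_01)$. As $a<j$, finitely many such rotations lead to a word which begins with $0$. Thus $\psi(b)=0$ in all cases, and $\psi=0$ by purity.
\end{proof}

\subsection{Moving zeros across a pattern}
Fix a pattern $g$ and an integer $A\ge1$. The \emph{frames} are the $A+1$ words
$$f_t=0^{2j+2+t}\;g\;0^{2j+2+A-t}\ ,\qquad 0\le t\le A\ .$$
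They have the same length and the same number of ones. Let $h$ be a word beginning with $1$, let $\ell$ be its number of ones, and let $v$ be a word ending with $0$. Put
$$X=h\,0^{j+1},\qquad Y=0^{j+1}g\,0^{j+1},\qquad Z=0^{j+1}v\ ,$$
so that $w_t=hf_tv=X\,0^t\,Y\,0^{A-t}Z$. Let $N$ be the length of $w_t$.

A term of \eqref{der} can be non-zero only if the sequence $a_p\cdots a_{p+j+1}$ contains a one. It then lies entirely within $a_0X$, $Y$ or $Za_{N+1}$. Hence
\begin{equation}\label{triples}
E_\psi(w_t)=\sum\lambda\;\zeta(X'\,0^t\,Y'\,0^{A-t}Z')\ ,
\end{equation}
where the sum runs over a list of at most $N$ quadruples $(\lambda,X',Y',Z')$ which does not depend on $t$. In each of them $|\lambda|\le\|\psi\|$, two of the words $X,Y,Z$ are unchanged, and the third has lost $j$ consecutive letters, at most $a$ of which are ones. The word $X'$ is admissible, and $Y'$ and $Z'$ end with $0$.

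In the series \eqref{series}, let $m$ and $n$ be the variables at the ends of $X'$ and $Y'$. We obtain
\begin{equation}\label{expsum}
E_\psi(w_t)=\sum_{1\le m\le n}c(m,n)\Big(\frac nm\Big)^t,
\end{equation}
where
$$c(m,n)=n^{-A}\sum\lambda\,P_{0,m}(X')\,P_{m,n}(Y')\,T_n(Z')\ .$$
Since $X'$ has at least $\ell-j$ ones, $c(m,n)=0$ for $m<\ell-j$.

\begin{lem}\label{coefficient}
We have
$$c(\ell,\ell+1)=\frac{P_{0,\ell}(X)}{\ell^{\,j+1}(\ell+1)^{A+j+2}}\;S_{g,\psi}(\ell)\;T_{\ell+1}(Z)\ ,$$
and $P_{0,\ell}(X)>0$.
\end{lem}

\begin{proof}
The factor $P_{\ell,\ell+1}(Y')$ vanishes unless $Y'$ has exactly one letter $1$. Since $Y$ has $a+1\ge2$ ones, the deleted block must lie in $Y$ and contain either its first $a$ ones or its last $a$ ones. In particular $X'=X$ and $Z'=Z$.

In the first case, the letter before the block is $0$. For the coefficient to be non-zero, the letter after it must be the last letter of $g$. The block is then $0^\alpha g'$, and
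$$\lambda=\psi(0^\alpha g')\ ,\qquad Y'=0^{j+1-\alpha}\,1\,0^{j+1}.$$
In the second case we find in the same way that
$$\lambda=-\psi(g''0^\alpha)\ ,\qquad Y'=0^{j+1}\,1\,0^{j+1-\alpha}.$$
The formula follows from $P_{\ell,\ell+1}(0^p10^q)=\ell^{-p}(\ell+1)^{-q-1}$. Finally, $P_{0,\ell}(X)>0$ because $X$ has exactly $\ell$ ones.
\end{proof}

\section{Proof of the non-vanishing theorem}

We may assume that $\delta\le\frac12$ and $\|\psi\|=1$. Put $\eta=\delta/4$, and let $\gamma$ be as in lemma \ref{decay}. Choose integers $K,B,A$ with
\begin{equation}\label{constants}
\gamma K\ge\frac{6j}\eta+2\ ,\qquad B=(K+j+1)^2,\qquad A\ge\frac B\varepsilon\ .
\end{equation}
Choose a pattern $g$ for $\psi$ as in lemma \ref{pattern}. There are finitely many patterns, so all the constants below can be taken independent of $\psi$. Let $w$ be uniformly distributed in $W(N,d)$. We show that $E_\psi(w)=0$ has probability at most $3\varepsilon+o(1)$, uniformly in $\psi$ and $d$. As $\varepsilon$ is arbitrary, this proves theorem \ref{real}.

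\subsection{Finding a frame}
After the first $L_0$ letters of $w$, mark off $Q$ consecutive slots, each of the length of a frame. Let $L$ be the total number of letters involved. If some slot holds a frame, use the first such slot to write $w=hf_tv$, and let $\ell$ be the number of ones in $h$.

For fixed $L$, the law of $a_2,\ldots,a_L$ differs by $o(1)$ from that of independent letters equal to $1$ with probability $d/N\in[\delta,1-\delta]$. We choose $L_0$ and $Q$ in this independent model. First take $L_0$ so large that the number of ones among the first $L_0$ letters takes no value with probability greater than $\varepsilon/(K+j)$. These letters are independent of the slots, so $\ell$ has the same property. Then take $Q$ so large that some slot holds a frame with probability at least $1-\varepsilon$.

By Lagrange interpolation and lemma \ref{pattern}, there is $c_1>0$, depending only on $c_0$, $j$ and $L$, such that $|S_{g,\psi}(x)|<c_1$ for at most $j$ integers $x\in[1,L]$. Therefore, outside an event of probability at most $2\varepsilon+o(1)$, the decomposition $w=hf_tv$ exists and
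\begin{equation}\label{goodl}
\ell>K\ ,\qquad|S_{g,\psi}(\ell)|\ge c_1\ .
\end{equation}
The words for which this holds fall into disjoint \emph{classes} $\{hf_tv:0\le t\le A\}$. Each class consists of $A+1$ elements of $W(N,d)$.

Call $w$ \emph{balanced} if, for all $r$ with $\frac12\log N\le r\le N$, its first $r$ letters include at least $\delta r/2$ ones and its last $r$ letters include at least $\delta r/2$ zeros. By Hoeffding's inequality for sampling without replacement \cite{Ho}, the condition for a given $r$ fails with probability $O(e^{-cr})$, where $c>0$ and the implied constant depend only on $\delta$. Hence $w$ is balanced with probability $1-o(1)$. By \eqref{constants}, it remains to prove the following lemma.

\subsection{Zeros in one class}

\begin{lem}
For $N$ sufficiently large, a class which contains a balanced word contains fewer than $B$ words $w$ with $E_\psi(w)=0$.
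\end{lem}

\begin{proof}
We use the notation of \S4, and put $T=T_{\ell+1}(Z)>0$. Implied constants may depend on $V,\delta,K,A,L$, but not on $N$, $d$, $\psi$ or the class.

Each of the words $Z'$ and $1^{\ell+1}0\,Z'$ is obtained from a balanced word by a bounded number of insertions and deletions of letters. For large $N$ they are therefore tame, of length $N+O(1)$. Apply lemma \ref{decay} $K$ times, and then lemma \ref{delete} if $Z'\ne Z$. By \eqref{constants},
$$T_{\ell+K+1}(Z')\ll N^{-\gamma K}\,T_{\ell+1}(Z')\ll N^{-\gamma K+6j/\eta}\,T\le N^{-2}\,T\ .$$
In any one term of \eqref{triples}, the part of the series with $n>\ell+K$ is at most
$$\zeta(X'0^tY'0^{A-t})\;T_{\ell+K+1}(Z')\ ,$$
and the first factor is bounded. There are at most $N$ terms, so
\begin{equation}\label{truncated}
E_\psi(w_t)=\sum_{\substack{\ell-j\le m\le n\le\ell+K\\ m\ge1}}c(m,n)\Big(\frac nm\Big)^t+O(T/N)\ .
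\end{equation}

Collect equal ratios and write this finite sum as $\sum_{i=1}^{B'}b_i\rho_i^t$, where $B'\le B$, the $\rho_i$ are distinct and positive, and $\rho_1=(\ell+1)/\ell$. If $n/m=\rho_1$, then $\ell$ divides $m$. Since $m\le\ell+K<2\ell$, this forces $(m,n)=(\ell,\ell+1)$. Hence $b_1=c(\ell,\ell+1)$, and lemma \ref{coefficient} and \eqref{goodl} give
\begin{equation}\label{lower}
|b_1|\gg T\ .
\end{equation}

Suppose that $E_\psi(w_t)$ vanishes at $B'$ distinct values $t_1,\ldots,t_{B'}$. By Descartes' rule for exponential sums \cite[Part V]{PS}, a non-zero real combination of the functions $\rho_i^t$ has fewer than $B'$ real zeros. So the matrix $(\rho_i^{t_k})$ is invertible. It belongs to a finite set which depends only on $j,K,A,L$, so its inverse is bounded. Then \eqref{truncated} gives $b_1=O(T/N)$, which contradicts \eqref{lower} for large $N$.
\end{proof}

\section{Proof of the main theorems}

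\subsection{Ideals in a free algebra}
Let $U$ be the enveloping algebra of $\g$. It is the free associative algebra on the generators of $\g$. The annihilator of $M(w)$ varies with $w$, whereas theorem \ref{real} concerns one $\psi$ at a time. The next lemma bridges this gap. Its second step is the usual device of alternating polynomials from the theory of polynomial identities.

\begin{lem}\label{ideals}
For every $J$ there is a finite set $\Sigma$ of non-zero homogeneous elements of $\g$ with the following property. Every graded two-sided ideal $I\subseteq U$ which contains a non-zero element of weight at most $J$ meets $\Sigma$.
\end{lem}

\begin{proof}
We may assume $J\ge5$, so that $\g$ has $q\ge2$ generators of weight at most $J$. Let $u\in I$ be non-zero of weight at most $J$. It is a combination of monomials of length at most $J$ in these $q$ generators. Order such monomials by length, and then lexicographically. Modulo $I$, every monomial of length at most $n$ in the $q$ generators is a combination of monomials of length at most $n$ which do not contain the leading monomial of $u$ as a factor. Cutting them into blocks of length $J$, we see that there are at most
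$$(n+1)\,q^J\,(q^J-1)^{n/J}$$
of these. By Witt's formula \cite{Re}, the Lie polynomials of length $n$ in $q$ generators form a space of dimension asymptotic to $q^n/n$. This is larger for some $n$ which depends only on $J$. Hence $I$ contains a non-zero Lie polynomial of length $n$. Since $I$ is graded, $I\cap\g_j\neq0$ for some $j\le nJ$.

For each $j\le nJ$ with $\g_j\ne0$, choose a basis $\psi_1,\ldots,\psi_k$ of $\g_j$ and a generator $\sigma$ of weight greater than $j$. Put
$$\Psi_j=\sum_{\pi\in\mathfrak S_k}\mathrm{sgn}(\pi)\,[\psi_{\pi(1)},[\psi_{\pi(2)},\ldots,[\psi_{\pi(k)},\sigma]\ldots]]\ .$$
A change of basis multiplies $\Psi_j$ by a non-zero determinant. Thus $\Psi_j$ lies in every ideal which contains a non-zero element of $\g_j$. The part of $\Psi_j\in U$ whose monomials end in $\sigma$ is $\sum\mathrm{sgn}(\pi)\psi_{\pi(1)}\cdots\psi_{\pi(k)}\sigma$. It is non-zero, because multiplication $U_j^{\otimes k}\to U$ is injective in a graded free algebra. We take $\Sigma$ to be the set of the $\Psi_j$.
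\end{proof}

\subsection{Proof of theorem \ref{main}}
Choose $J$ such that the degrees occurring in $M$ differ by at most $J$. Then $U_{>J}$ annihilates $M$, so $M$ is a quotient of a finite sum of shifts of $U/U_{>J}$. Let $\Sigma$ be given by lemma \ref{ideals}. Each $\Psi\in\Sigma$ spans a pure line. By theorem \ref{real}, for almost all $w$ we have
$$per\,\partial_\Psi\zetam(w)=E_\Psi(w)\ne0\qquad\hbox{for all }\Psi\in\Sigma\ .$$
For such $w$, the annihilator $I$ of $M(w)$ in $U$ is a graded two-sided ideal which does not meet $\Sigma$. Therefore $I\subseteq U_{>J}$, and $U/U_{>J}$ is a quotient of $U/I$. Acting on a homogeneous basis of $M(w)$ embeds $U/I$ in a finite sum of shifts of $M(w)$. This proves the theorem. \qed

Corollary \ref{dense} follows, since for each $M$ the set $S$ contains a word to which the theorem applies.

\subsection{Proof of theorem \ref{indep}}
Let $\kk\subseteq\g$ be the graded ideal of elements which act as zero on all objects of $\Co$. Since $\Co$ is proper and contains $\Q(1)$, Tannakian duality gives $\kk\ne0$. The derivations $\partial_\psi$, for $\psi\in\kk$, vanish on $\Ho(\Co)$.

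We first find a pure space of dimension $r$. Take a non-zero homogeneous $\psi_0\in\kk$ and a generator $\sigma$ of larger weight. The elements $\psi_0$ and $[\sigma,\psi_0]$ are linearly independent, so by the Shirshov--Witt theorem \cite{Re} they generate a free Lie algebra of rank two. Hence $\kk$ has exponential growth, and $\dim\kk_j\ge rj$ for some $j$. Let $F_a\subseteq\kk_j$ be the subspace of elements which vanish on all words with more than $a$ ones. By \eqref{ends} and theorem \ref{brown}, $F_0=0$ and $F_{j-1}=\kk_j$. So for some $a$ there exist $\psi_1,\ldots,\psi_r\in F_a$ which are linearly independent modulo $F_{a-1}$. Their real span $V$ is pure of degree $a$ and has dimension $r$.

Choose $w_1,\ldots,w_r$ independently and uniformly in $W(N,d)$. Each $w_k$ defines a linear form $\psi\mapsto E_\psi(w_k)$ on $V$. Given $w_1,\ldots,w_{k-1}$, pick a non-zero $\psi\in V$ on which the first $k-1$ forms vanish. Theorem \ref{real} is uniform in $\psi$, so $E_\psi(w_k)\ne0$ with conditional probability $1-o(1)$. Thus the $r$ forms are linearly independent with probability $1-o(1)$. In that case the element
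\begin{equation}\label{jac}
\det\big(\partial_{\psi_i}\zetam(w_k)\big)_{1\le i,k\le r}\in\Ho
\end{equation}
has a non-zero period.

Suppose that the $\zetam(w_k)$ satisfy a non-zero polynomial $R$ with coefficients in $\Ho(\Co)$, and take $R$ of least degree. Its partial derivatives do not all vanish at this point. Applying the $\partial_{\psi_i}$ to the relation shows that their values form a non-zero vector in the kernel of the matrix in \eqref{jac}. Since $\Ho$ is a domain, the determinant is zero, a contradiction. \qed

\subsection{Proof of corollary \ref{depth}}
By \eqref{der} and \eqref{ends}, every $\partial_\psi$ lowers the depth filtration by at least one, constants having depth zero. The $(s+1)$-st term of the lower central series of $\g$ therefore annihilates $M(w)$ whenever $w$ has depth at most $s$. The motives which it annihilates form a proper Tannakian subcategory, because $\g$ is not nilpotent. Apply theorem \ref{indep} to this subcategory with $r=1$. \qed

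\section{Remarks}

Some condition on the depth is necessary. If $d$ is bounded, the proof of corollary \ref{depth} shows that all the $M(w)$ lie in one proper subcategory. By duality the same is true if $N-d$ is bounded. We do not know whether \eqref{range} can be weakened to $\min(d,N-d)\to\infty$.

If the period map is injective, as is conjectured, then theorem \ref{indep} and corollary \ref{depth} hold for the real numbers $\zeta(w)$. Without that conjecture, they say that no motivic relation reduces a typical multiple zeta value to a polynomial in values of bounded depth. Theorem \ref{real} is an unconditional statement about real numbers, but it has no consequence for irrationality.

The argument requires the weight of $\psi$ to be fixed as $N$ grows. It would be interesting to know whether every non-zero linear form on $\Ho_N$ is non-zero on a proportion $1-o(1)$ of the elements $\zetam(w)$ of weight $N$. This would mean that, for large $N$, any fixed positive proportion of the multiple zeta values of weight $N$ already spans $\Ho_N$.

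\begin{thebibliography}{99}
\bibitem{Br} F. Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. 175 (2012), 949--976.
\bibitem{De} P. Deligne, \emph{Le groupe fondamental unipotent motivique de $\mathbb G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES 112 (2010), 101--141.
\bibitem{DG} P. Deligne, A. B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.
\bibitem{Gl} C. Glanois, \emph{Periods of the motivic fundamental groupoid of $\mathbb P^1\setminus\{0,\mu_N,\infty\}$}, arXiv:1603.05155.
\bibitem{Go} A. B. Goncharov, \emph{Galois symmetries of fundamental groupoids and noncommutative geometry}, Duke Math. J. 128 (2005), 209--284.
\bibitem{H1} M. Hirose, \emph{Mixed Tate motives and cyclotomic multiple zeta values of level $2^n$ or $3^n$}, arXiv:2408.15975.
\bibitem{H2} M. Hirose, \emph{Confluence relations, Hoffman basis over $\Z_{(2)}$, and the Deligne--Drinfeld conjecture}, arXiv:2610.23719.
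\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.
\bibitem{KRS} A. Kupers, D. Rudenko, I. Sierra, \emph{Mixed Tate motives over number fields}, arXiv:2608.26392.
\bibitem{OA} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint (2026), github.com/openai/math.
\bibitem{PS} G. P\'olya, G. Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.
\bibitem{Re} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.
\bibitem{Wi} T. Willwacher, \emph{The Deligne--Drinfeld conjecture after OpenAI}, arXiv:2610.15592.
\end{thebibliography}

\end{document}
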